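\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}\ }

\title[Tree-independence number of $\{P_r,K_{2,t}\}$-free graphs]
{Tree-independence number and convexity:\\ a short proof for graphs
excluding\\ a path and a $(2,t)$-biclique}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chudnovsky, Codsi, Gollin, Milani\v{c}, and Sivashankar proved that graphs
with no induced $6$-vertex path and no induced $K_{2,t}$ have bounded
tree-independence number. We give a short proof that uses neither structural
case analysis nor Ramsey theory. It applies when a path on any number $r$ of
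vertices is excluded, and gives the bound $162r^4t$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tree-independence number, introduced by Yolov~\cite{Yolov} and independently
by Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}, is the variant of
treewidth in which a bag is measured by its independence number. It can be
small on dense graphs, and a bound on it is enough to solve \textsc{Maximum
Weight Independent Set} in polynomial time. One would therefore like to know
which forbidden induced subgraphs force such a bound.

Write $P_r$ for the $r$-vertex path and $K_{s,t}$ for the biclique whose sides
have $s$ and $t$ vertices. A graph is \emph{$\mathcal F$-free} if it has no
induced copy of a member of $\mathcal F$. The tree-independence number of
$K_{t,t}$ is $t$ (see~\cite{DMS}), and bicliques were conjectured to be the
only obstruction once a path is excluded.

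\begin{conjecture}[Dallard et al.~\cite{DKKMMSW}]\label{conj}
The tree-independence number of a $\{P_r,K_{t,t}\}$-free graph is bounded by
a function of $r$ and $t$.
\end{conjecture}

The subject of this note is the following case.

\begin{theorem}[Chudnovsky, Codsi, Gollin, Milani\v{c}, and
Sivashankar~\cite{CCGMS}]\label{thm:source}
For each $t\ge2$, the class of $\{P_6,K_{2,t}\}$-free graphs has bounded
tree-independence number.
\end{theorem}

The proof in~\cite{CCGMS} finds pyramids by means of a Ramsey-type
connectifier lemma, and analyses how the rest of the graph attaches to them.
Hajebi and Spirkl~\cite{HS} then proved Conjecture~\ref{conj} as part of a
much more general theorem. They use the hypergraph and product Ramsey
theorems, together with a covering theorem for unions of biclique-free graphs.
Nikabadi and Rz\k{a}\.zewski~\cite{NR} extended the result for paths, taking
lemmas of~\cite{HS} as input. For $\{P_5,K_{t,t}\}$-free graphs with $t\ge2$,
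Bla\v{z}ej et al.~\cite{BGH} obtained the explicit bound $4t-4$.

We prove the following statement, whose case $r=6$ gives
Theorem~\ref{thm:source}.

\begin{theorem}\label{thm:main}
For all integers $r,t\ge2$, every $\{P_r,K_{2,t}\}$-free graph has
tree-independence number at most $162r^4t$.
\end{theorem}

The only fact that the proof takes for granted is that two disjoint polytopes
are strictly separated by a hyperplane. For $r\ge4$, the graph $K_{t-1,t-1}$
shows that the linear dependence on $t$ is best possible. Changing one count
yields all of Conjecture~\ref{conj}; see Section~\ref{sec:larger}.

\heading{Outline of the paper and origin of the ideas}
Section~\ref{sec:prelims} contains two standard lemmas on balanced separators,
with their proofs. In Section~\ref{sec:main} we deduce
Theorem~\ref{thm:main} from two opposite estimates, which are proved in
Section~\ref{sec:weightings}. Every connected set that our separator must meet
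carries a weighting in which all balanced separators are heavy. On the other
hand, for an average of independent sets with no greater total weight, some
balanced separator is light. Hence a hyperplane separates the two kinds of
weightings, and the vertices at which it has large coefficients form the
separator we need.

The duality between flows and balanced separators goes back to Leighton and
Rao~\cite{LR}. Closest in method is the work of Chudnovsky, E~S, and
Lokshtanov~\cite{CEL}, who round linear programs for separators to bound
tree-independence number, with polylogarithmic losses. Here induced paths are
short, so it suffices to round at a threshold, much as in Alon's proof for
piercing $d$-intervals~\cite{Alon}. Separators covered by few neighbourhoods
are also the starting point of~\cite{CCLMS,HS,NR}. Our step of setting aside
the vertices with heavy neighbourhoods is a fractional relative
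of~\cite[Lemma~3.1]{CCGMS}, which is credited there to Chudnovsky, Hajebi, and
Spirkl.

\section{Preliminaries}\label{sec:prelims}

\heading{Notation}
Graphs are finite and simple, and we identify components and induced paths
with their vertex sets. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$
and all vertices with a neighbour in $X$. We put
$N(X)\coloneqq N[X]\setminus X$ and $N[v]\coloneqq N[\{v\}]$. The largest size
of an independent subset of $X$ is $\alpha(X)$. We call $X$ \emph{connected}
if $G[X]$ is connected.

\heading{Weightings}
For $y\in\mathbb R^{V(G)}$ and $X\subseteq V(G)$, let
$y(X)\coloneqq\sum_{v\in X}y(v)$, and let $\mathbf 1_X$ be the indicator
vector of $X$. A \emph{weighting} is a nonnegative vector
$\mu\in\mathbb R^{V(G)}$, and its \emph{total weight} is $\mu(V(G))$. It is
\emph{admissible} if it is a convex combination of indicator vectors of
independent sets, the empty set included. Since
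$\mathbf 1_I(X)\le\alpha(X)$ for independent $I$, every admissible $\mu$
satisfies
\begin{equation}\label{eq:adm}
  \mu(X)\le\alpha(X)\qquad\text{for all }X\subseteq V(G).
\end{equation}

\heading{Balanced separators}
Given $W\subseteq V(G)$, a set $S\subseteq V(G)$ is a \emph{$(W,c)$-balanced
separator} if each component of $G-S$ contains at most $c|W|$ vertices of $W$.
The next lemma is the path argument of Gy\'arf\'as~\cite{Gyarfas}; see
also~\cite{BLMPTL}.

\begin{lemma}\label{lem:gyarfas}
Let $G$ be $P_r$-free and let $W,T\subseteq V(G)$. There is a set
$P\subseteq V(G)\setminus T$ with $|P|<r$ such that $T\cup N[P]$ is a
$(W,\frac12)$-balanced separator.
\end{lemma}

\begin{proof}
Suppose not. We build an induced path $v_1\dots v_r$ in $G-T$, which is a
contradiction. Once $v_1,\dots,v_i$ are chosen, where $0\le i<r$, put
$S_i\coloneqq T\cup N[\{v_1,\dots,v_i\}]$, and let $C_i$ be the component of
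$G-S_i$ that contains more than half of $W$. We maintain that $N[v_i]$ meets
$C_{i-1}$, starting with any $v_1\in C_0$.

Let $1\le i<r$. The sets $C_i$ and $C_{i-1}$ intersect, so
$C_i\subseteq C_{i-1}$. The inclusion is proper because $N[v_i]$ meets
$C_{i-1}$. Hence some $v_{i+1}\in C_{i-1}\setminus C_i$ has a neighbour in
$C_i$. This vertex lies in $S_i\setminus S_{i-1}$, and it differs from $v_i$,
which has no neighbour in $C_i$. Thus $v_1\dots v_{i+1}$ is an induced path in
$G-T$, and $N[v_{i+1}]$ meets $C_i$.
\end{proof}

\heading{Tree-independence number}
A \emph{tree-decomposition} of $G$ assigns a \emph{bag}, a subset of $V(G)$,
to each node of a tree. Every edge must lie in a bag, and the nodes whose bags
contain a given vertex must form a nonempty subtree. Its
\emph{$\alpha$-width} is the largest value of $\alpha(B)$ over its bags $B$.
The \emph{tree-independence number} of $G$ is the least $\alpha$-width of a
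tree-decomposition of $G$.

As in~\cite{CCGMS}, we pass from separators to decompositions by the usual
recursion. The following is a variant of~\cite[Lemma~7.1]{CHLS}.

\begin{lemma}\label{lem:decomposition}
Let $k$ be a positive integer. Suppose that for every $W\subseteq V(G)$, the
graph $G$ has a $(W,\frac34)$-balanced separator $Z$ with $\alpha(Z)<k$. Then
$G$ has tree-independence number at most $9k$.
\end{lemma}

\begin{proof}
We show by induction on $|C|$ that if $C\subseteq V(G)$ and $\alpha(N(C))<8k$,
then $G[N[C]]$ has a tree-decomposition of $\alpha$-width at most $9k$ with a
bag containing $N(C)$. The lemma is the case $C=V(G)$.

If $\alpha(N[C])<8k$, one bag suffices. Otherwise, add vertices of $C$ to
$N(C)$ one at a time until the resulting set $X$ has $\alpha(X)=8k$. Let
$W\subseteq X$ be independent of size $8k$, and let $Z$ be the separator given
for $W$. Put $B\coloneqq X\cup(Z\cap C)$, so that $\alpha(B)\le9k$.

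Let $D$ be a component of $G[C\setminus B]$, and let $D'$ be the component of
$G-Z$ containing it. More than $8k-6k-k=k$ vertices of $W$ lie outside
$D'\cup Z$. They can be added to any independent subset of $X\cap D'$, so
$\alpha(X\cap D')<7k$. Since
\[
  N(D)\subseteq B\cap(D'\cup Z)\subseteq(X\cap D')\cup Z,
\]
we get $\alpha(N(D))<8k$. Also $|D|<|C|$, as $X$ meets $C$. Apply induction to
each such $D$, and join a new node with bag $B$ to a node of each resulting
decomposition whose bag contains $N(D)$.
\end{proof}

\section{The main theorem}\label{sec:main}

Our separators come from the following alternative, which holds in every
graph.

\begin{lemma}\label{lem:duality}
Let $k>0$, and let $\mathcal M$ be a finite set of weightings of a graph $G$,
each of total weight at most $k$. If no convex combination of members of
$\mathcal M$ is admissible, then there is a set $Z\subseteq V(G)$ with
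$\alpha(Z)<k$ such that $\mu(Z)>0$ for all $\mu\in\mathcal M$.
\end{lemma}

\begin{proof}
If $\mathcal M$ is empty, take $Z=\emptyset$. Otherwise, a hyperplane strictly
separates the polytope of admissible weightings from the convex hull of
$\mathcal M$. So there are $y\in\mathbb R^{V(G)}$ and $\theta\in\mathbb R$
with
\[
  y(I)<\theta<\sum_{v\in V(G)}y(v)\mu(v)
\]
for all independent sets $I$ and all $\mu\in\mathcal M$. Taking $I=\emptyset$
shows that $\theta>0$, so we may rescale to have $\theta=k$. Let
$Z\coloneqq\{v: y(v)\ge1\}$. Every independent set $I\subseteq Z$ has
$|I|\le y(I)<k$. If some $\mu\in\mathcal M$ vanished on $Z$, we would have
$\sum_v y(v)\mu(v)\le\mu(V(G))\le k$, a contradiction.
\end{proof}

Its hypothesis will be checked by comparing two estimates, both proved in
Section~\ref{sec:weightings}.

\begin{lemma}\label{lem:heavy}
Let $G$ be $P_r$-free, let $k>0$, and let $W,C\subseteq V(G)$, where $C$ is
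connected and $|W\cap C|>\frac34|W|$. There is a weighting $\mu_C$ of total
weight at most $k$, vanishing outside $C$, such that $\mu_C(S)>k/(3r)$ for
every $(W,\frac12)$-balanced separator $S$.
\end{lemma}

\begin{lemma}\label{lem:light}
Let $r,t\ge2$, let $G$ be $\{P_r,K_{2,t}\}$-free, let $W\subseteq V(G)$, and
let $k\coloneqq18r^4t$. For every admissible weighting $\mu$ of total weight
at most $k$, there is a $(W,\frac12)$-balanced separator $S$ with
$\mu(S)\le k/(3r)$.
\end{lemma}

\begin{mainagain}
For all integers $r,t\ge2$, every $\{P_r,K_{2,t}\}$-free graph has
tree-independence number at most $162r^4t$.
\end{mainagain}

\begin{proof}
Let $G$ be such a graph, let $k\coloneqq18r^4t$, and fix $W\subseteq V(G)$.
Let $\mathcal M$ consist of one weighting $\mu_C$ from Lemma~\ref{lem:heavy}
for each connected set $C$ with $|W\cap C|>\frac34|W|$. A convex combination
of these has total weight at most $k$, and gives weight more than $k/(3r)$ to
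every $(W,\frac12)$-balanced separator. By Lemma~\ref{lem:light}, it is not
admissible.

Lemma~\ref{lem:duality} now gives a set $Z$ with $\alpha(Z)<k$ and
$\mu_C(Z)>0$ for every such $C$. Thus $Z$ meets every such $C$, and so it is a
$(W,\frac34)$-balanced separator. By Lemma~\ref{lem:decomposition}, the
tree-independence number of $G$ is at most $9k=162r^4t$.
\end{proof}

\section{\texorpdfstring{Weightings of $\{P_r,K_{2,t}\}$-free graphs}
{Weightings}}\label{sec:weightings}

\subsection{Proof of Lemma~\ref{lem:heavy}}

We send every vertex of $W\cap C$ to a common root and record the traffic.

\begin{proof}
Put $U\coloneqq W\cap C$ and fix $x\in C$. For $u\in U$, let $Q_u$ be a
shortest path from $u$ to $x$ in $G[C]$. It is induced, so it has fewer than
$r$ vertices. Hence
\[
  \mu_C\coloneqq\frac{k}{r|U|}\sum_{u\in U}\mathbf 1_{Q_u}
\]
has total weight at most $k$, and it vanishes outside $C$. Let $S$ be a
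$(W,\frac12)$-balanced separator. Every $u$ for which $Q_u$ avoids $S$ is
joined to $x$ in $G-S$, so there are at most $\frac12|W|<\frac23|U|$ such
vertices $u$. More than a third of the paths therefore meet $S$, and
$\mu_C(S)>k/(3r)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}

This is the only step that uses the excluded biclique.

\begin{proof}
Put $m\coloneqq6r^2$ and $h\coloneqq k/(3r^2)$, so that $h=mt$ and $k=m^2t/2$.
Let
\[
  T\coloneqq\{v\in V(G):\mu(N[v])\ge h\}.
\]
Suppose that $T$ contains an independent set $I$ of size $m$. For distinct
$u,v\in I$ we have $\alpha(N[u]\cap N[v])<t$, because $G$ is $K_{2,t}$-free.
So $\mu(N[u]\cap N[v])<t$ by~\eqref{eq:adm}, and inclusion--exclusion gives
\[
  \mu(N[I])\ge mh-\binom m2t>\frac{m^2t}{2}=k,
\]
a contradiction. Thus $\mu(T)\le\alpha(T)<m\le h$.

Let $S\coloneqq T\cup N[P]$ be the separator from Lemma~\ref{lem:gyarfas}. The
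set $P$ has at most $r-1$ vertices, none of them in $T$. Hence
$\mu(S)\le h+(r-1)h=k/(3r)$.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:source}.

\subsection{Larger bicliques}\label{sec:larger}

The same argument reproves Conjecture~\ref{conj}, with an explicit bound.

\begin{theorem}
For all integers $r,s,t\ge2$, every $\{P_r,K_{s,t}\}$-free graph has
tree-independence number at most $9(3sr^2)^{s+1}t$.
\end{theorem}

\begin{proof}
Put $m\coloneqq3sr^2$, $k\coloneqq m^{s+1}t$, and $h\coloneqq k/(3r^2)$, so
that $mh=sk$ and $m\le h$. By the proof of Theorem~\ref{thm:main}, it suffices
to obtain the conclusion of Lemma~\ref{lem:light} for this $k$. With $\mu$ and
$T$ as in that lemma and its proof, only the inequality $\alpha(T)<m$ needs a
new argument.

Suppose that $I\subseteq T$ is independent of size $m$, and let $Y$ be the set
of vertices with at least $s$ neighbours in $I$. Since the graph is
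$K_{s,t}$-free, $\mu(Y)\le\alpha(Y)\le\binom ms(t-1)<k/m$. A vertex outside
$Y$ lies in at most $s-1$ of the sets $N[v]$ with $v\in I$. Therefore
\[
  sk=mh\le\sum_{v\in I}\mu(N[v])\le(s-1)k+m\,\mu(Y)<sk,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, \emph{Piercing $d$-intervals}, Discrete Comput. Geom. \textbf{19}
(1998), 333--334.

\bibitem{BLMPTL}
G.~Bacs\'o, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, Zs.~Tuza, and
E.~J.~van~Leeuwen, \emph{Subexponential-time algorithms for maximum
independent set in $P_t$-free and broom-free graphs}, Algorithmica \textbf{81}
(2019), 421--438.

\bibitem{BGH}
V.~Bla\v{z}ej, J.~P.~Gollin, T.~Hons, T.~Masa\v{r}\'ik, M.~Milani\v{c},
P.~Rz\k{a}\.zewski, O.~Such\'y, and A.~Wesolek, \emph{Tree-independence number
of $P_5$-free graphs with no large bicliques}, arXiv:2605.03965 (2026).

\bibitem{CCGMS}
M.~Chudnovsky, J.~Codsi, J.~P.~Gollin, M.~Milani\v{c}, and V.~Sivashankar,
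\emph{Tree-independence number and forbidden induced subgraphs: excluding a
$6$-vertex path and a $(2,t)$-biclique}, arXiv:2604.01999 (2026).

\bibitem{CCLMS}
M.~Chudnovsky, J.~Codsi, D.~Lokshtanov, M.~Milani\v{c}, and V.~Sivashankar,
\emph{Tree independence number V. Walls and claws}, arXiv:2501.14658 (2025).

\bibitem{CEL}
M.~Chudnovsky, Ajaykrishnan~E~S, and D.~Lokshtanov, \emph{(Treewidth,
clique)-boundedness and poly-logarithmic tree-independence}, arXiv:2510.15074
(2025).

\bibitem{CHLS}
M.~Chudnovsky, S.~Hajebi, D.~Lokshtanov, and S.~Spirkl, \emph{Tree
independence number II. Three-path-configurations}, J. Combin. Theory Ser.~B
(2026).

\bibitem{DKKMMSW}
C.~Dallard, M.~Krnc, O.~Kwon, M.~Milani\v{c}, A.~Munaro, K.~\v{S}torgel, and
S.~Wiederrecht, \emph{Treewidth versus clique number. IV. Tree-independence
number of graphs excluding an induced star}, arXiv:2402.11222 (2024).

\bibitem{DMS}
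C.~Dallard, M.~Milani\v{c}, and K.~\v{S}torgel, \emph{Treewidth versus clique
number. II. Tree-independence number}, J. Combin. Theory Ser.~B \textbf{164}
(2024), 404--442.

\bibitem{Gyarfas}
A.~Gy\'arf\'as, \emph{Problems from the world surrounding perfect graphs},
Zastos. Mat. \textbf{19} (1987), 413--441.

\bibitem{HS}
S.~Hajebi and S.~Spirkl, \emph{Tree-alpha and excluding finitely many graphs},
arXiv:2605.01223 (2026).

\bibitem{LR}
T.~Leighton and S.~Rao, \emph{Multicommodity max-flow min-cut theorems and
their use in designing approximation algorithms}, J.~ACM \textbf{46} (1999),
787--832.

\bibitem{NR}
A.~Nikabadi and P.~Rz\k{a}\.zewski, \emph{Induced packing treewidth II.
Excluding a clique or a biclique}, arXiv:2609.21615 (2026).

\bibitem{Yolov}
N.~Yolov, \emph{Minor-matching hypertree width}, Proceedings of the 29th
Annual ACM--SIAM Symposium on Discrete Algorithms (2018), 219--233.

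\end{thebibliography}

\end{document}
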